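\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Hi}{\mathbf{H}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Three open loci by one Pl\"ucker coordinate]{Cohen-Macaulay, Gorenstein and complete intersection loci by one Pl\"ucker coordinate and two ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

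\begin{document}

\begin{abstract}
We give a short proof that the arithmetically Cohen-Macaulay, arithmetically Gorenstein and strict complete intersection loci are open in every Hilbert scheme with non-constant Hilbert polynomial, over any field. Two inductions on the degree show that a single Pl\"ucker coordinate detects whether the coordinate ring is free, with a prescribed basis of terms, over a Noether normalization. The resulting charts have explicit quadratic equations, and in each of them the other two loci are given by the rank of one matrix.
\end{abstract}

\maketitle

\section*{Introduction}

Being arithmetically Cohen-Macaulay, arithmetically Gorenstein or a strict complete intersection is a condition on the whole homogeneous coordinate ring of a projective scheme. A flat family of schemes, however, only controls the graded pieces of high degree. The difficulty in proving that these conditions are open lies in the low degrees, and for finite schemes the last two are indeed not open (see Example~\ref{ex:points}).

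Bertone, Cioffi, Orth and Seiler prove that the three loci are open in every Hilbert scheme with non-constant Hilbert polynomial, and describe them by explicit equations and inequalities \cite[Corollaries~3.4, 5.5 and~6.18]{BCOS}. They rely on the open embedding of marked schemes in Hilbert schemes \cite{BLR,BCR}, on resolutions induced by Pommaret bases, on a computation of the socle by rewriting, and on the syzygies of border bases. The Cohen-Macaulay case also appears in \cite[Remark~3.10]{BCR}, and for complete intersections see also \cite{Ser} and \cite[Proposition~2.2.1]{Ben}.

There is a classical route to openness as well, which goes back to Ellingsrud \cite{Ell} (see also \cite{Kle}). One translates depth at least two into the vanishing of $H^1$ for all twists of the ideal sheaf. The semicontinuity and base change theorems then show that the nearby affine cones form a flat family, and one concludes by the semicontinuity of Betti numbers \cite{BG}. This argument does not by itself exhibit equations or inequalities.

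We prove the theorem of \cite{BCOS}, including its effective part, with neither set of tools. Our only geometric input is the embedding of the Hilbert scheme in a Grassmannian, which concerns high degrees alone and holds for constant Hilbert polynomials too. The low degrees are reached by Theorem~\ref{th:free}, whose proof is an ascending induction followed by a descending one.

For schemes of positive dimension, codimension $c$ and degree $e$, the outcome is the following. Up to linear changes of variables (over an infinite extension, if the field is finite), the arithmetically Cohen-Macaulay locus is the union of finitely many open subschemes $\U_N$, each defined by the non-vanishing of one Pl\"ucker coordinate (Corollary~\ref{cor:CM}). Each $\U_N$ is an affine scheme with explicit equations of degree at most two (Proposition~\ref{prop:equations}). In $\U_N$, the arithmetically Gorenstein and the strict complete intersection loci are respectively
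\[
\{\rk\Sigma_N\geq e-1\}\qquad\text{and}\qquad\{\rk\Gamma_N\geq(c-1)(e-1)\},
\]
for two matrices whose entries are constants or, up to sign, coordinates of $\U_N$ (Theorems~\ref{th:Gore} and~\ref{th:CI}).

The contribution is the proof, and several of its ingredients come from earlier work. The charts $\U_N$ turn out to be the marked schemes used in \cite{BCOS} (see Remark~\ref{rem:marked}), and the passage to Artinian reductions follows that paper. Covers by translates of Pl\"ucker charts are used in \cite{BLR,BBR}. The descending induction is the familiar argument by which sections extend across codimension two. The equations are Mourrain's commutation criterion \cite{Mou,KR}, here over a polynomial ring. Multiplication matrices are used to compute Gorenstein loci of finite schemes in \cite{KLR}.

After fixing notation in Section~\ref{sec:prel}, we treat the Cohen-Macaulay locus in Section~\ref{sec:CM} and its equations in Section~\ref{sec:eq}. Sections~\ref{sec:Gore} and~\ref{sec:CI} contain the two rank conditions. No result of \cite{BCOS} or of the theory of marked bases is used in the proofs.

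\section{Preliminaries on Hilbert schemes and order ideals}
\label{sec:prel}

Let $\kk$ be a field and $R:=\kk[x_0,\dots,x_n]$. Let $p(z)$ be the Hilbert polynomial of a closed subscheme of $\mathbb P^n$ of dimension $d-1$, degree $e$ and codimension $c=n+1-d$. \emph{We assume that $p(z)$ is not constant, that is, $d\geq 2$.} We set
\[
P:=\kk[x_0,\dots,x_{d-1}],\qquad \xx:=x_0,\dots,x_{d-1},\qquad y_j:=x_{d-1+j}\quad(1\leq j\leq c).
\]
For a Noetherian $\kk$-algebra $A$ we write $R_A:=A\otimes R$ and $P_A:=A\otimes P$. A homogeneous ideal $I\subset R_A$ is \emph{saturated} if no non-zero element of $R_A/I$ is annihilated by all the terms (monomials) of some degree.

Let $\Hi$ be the Hilbert scheme of subschemes of $\mathbb P^n$ with Hilbert polynomial $p(z)$. We identify the elements of $\Hi(A)$ with their saturated ideals in $R_A$. A point of $\Hi$ with residue field $k$ is thus an ideal $I\subset R_k$. It lies in the \emph{arithmetically Cohen-Macaulay}, \emph{arithmetically Gorenstein} or \emph{strict complete intersection locus} if, respectively, $R_k/I$ is Cohen-Macaulay, $R_k/I$ is Gorenstein, or $I$ is generated by $c$ forms. The first locus contains the other two, and all three are stable under $\GL_{n+1}(\kk)$.

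The three properties are unaffected by extensions of $k$, and the projection $\Hi\times_\kk\overline\kk\to\Hi$ is surjective and closed. So it is enough to prove openness over $\overline\kk$, and \emph{we assume from now on that $\kk$ is infinite}. We return to explicit descriptions over finite fields in Remark~\ref{rem:global}.

We use the following fact from the construction of $\Hi$ (see \cite{Gro,Nit}). There is an integer $r$, which we fix and take at least $e$, such that for all $A$, all $I\in\Hi(A)$ and all $t\geq r$,
\begin{equation}\label{eq:rank}
(R_A/I)_t\ \text{ is a projective $A$-module of rank } p(t),
\end{equation}
whose formation commutes with base change. The quotient in degree $r$ embeds $\Hi$ in a Grassmannian. Every list $E$ of $p(r)$ terms of degree $r$ gives a Pl\"ucker coordinate $\Delta_E$, and $I$ is an $A$-point of the open subscheme $\{\Delta_E\neq0\}$ exactly when $E$ is a basis of $(R_A/I)_r$.

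\begin{definition}
Let $N$ be a finite \emph{order ideal} in $y_1,\dots,y_c$, that is, a finite set of terms in these variables which is closed under taking divisors. Set
\[
F_A:=\bigoplus_{m\in N}P_A\,m\subseteq R_A .
\]
A homogeneous ideal $I\subset R_A$ is \emph{$N$-free} if the natural map $F_A\to R_A/I$ is bijective. We call $N$ \emph{admissible} if $F_\kk$ has Hilbert polynomial $p(z)$.
\end{definition}

An admissible $N$ has $e$ elements, as the leading coefficient of $p(z)$ shows. So there are finitely many admissible order ideals, and their terms have degree less than $e\leq r$. In particular, $(F_A)_t$ is free of rank $p(t)$ for $t\geq r$. We let $E(N)$ be the list of the terms of degree $r$ in $F_\kk$, in any order, and put
\[
\Delta_N:=\Delta_{E(N)},\qquad \U_N:=\{\Delta_N\neq0\}\subseteq\Hi .
\]

The next lemma is the usual description of Cohen-Macaulay rings by Noether normalization.

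\begin{lemma}\label{lem:noether}
Let $k\supseteq\kk$ be a field and $I\in\Hi(k)$. Then $R_k/I$ is Cohen-Macaulay if and only if $g(I)$ is $N$-free for some $g\in\GL_{n+1}(\kk)$ and some admissible $N$.
\end{lemma}

\begin{proof}
The ring $B:=R_k/I$ has dimension $d$. If it is free over $P_k$, then $\xx$ is a $B$-regular sequence and $B$ is Cohen-Macaulay.

Conversely, the finitely many associated primes of a graded quotient of $R_k$ of positive depth meet $R_1$ in proper $\kk$-subspaces, which cannot cover $R_1$. Applying this $d$ times and changing variables over $\kk$, we may assume that $\xx$ is $B$-regular. Then $B/(\xx)B$ is an Artinian quotient of $k[y_1,\dots,y_c]$, and the terms outside an initial ideal form a basis $N$ of it which is an order ideal. The map $F_k\to B$ is onto by Nakayama's lemma, and the two sides have the same Hilbert series because $\xx$ is regular. So $I$ is $N$-free and $N$ is admissible.
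\end{proof}

\section{Cohen-Macaulay conditions by one Pl\"ucker coordinate}
\label{sec:CM}

Freeness is a condition in every degree. We now show that it can be checked in degree $r$.

\begin{theorem}\label{th:free}
Let $N$ be admissible and $I\in\Hi(A)$. Then $I$ is $N$-free if and only if it belongs to $\U_N(A)$.
\end{theorem}

\begin{proof}
Write $B:=R_A/I$ and $F:=F_A$, and let $\varphi\colon F\to B$ be the natural $P_A$-linear map. We must show that $\varphi$ is bijective as soon as $\varphi_r$ is.

\emph{Degrees $t\geq r$.} The terms of $N$ have degree less than $r$, so
\begin{equation}\label{eq:key}
B_r=\varphi(F_r)\subseteq(\xx)B .
\end{equation}
Since $B$ is generated in degree one, it follows that $B_t=x_0B_{t-1}+\dots+x_{d-1}B_{t-1}$ for all $t\geq r$. By ascending induction $\varphi_t$ is onto. By \eqref{eq:rank} it is a surjection of projective modules of the same rank $p(t)$, hence it is bijective.

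\emph{Degrees $t<r$.} Suppose that $\varphi$ is bijective in all degrees greater than $t$. Then $\varphi_t$ is injective, because $x_0$ is a non-zero divisor on $F$. Given $b\in B_t$, write $x_ib=\varphi(u_i)$ with $u_i\in F_{t+1}$, for $0\leq i<d$. The injectivity of $\varphi_{t+2}$ gives
\[
x_iu_0=x_0u_i\qquad(0\leq i<d).
\]
As $d\geq2$, we may take $i=1$. Since $F$ is free over $P_A$, we get $u_0=x_0w$ for some $w\in F_t$, and then $u_i=x_iw$ for every $i$. Thus $b-\varphi(w)$ is annihilated by $\xx$, and so by $B_r$, thanks to \eqref{eq:key}. Since $I$ is saturated, $b=\varphi(w)$. This completes the descending induction.
\end{proof}

\begin{corollary}\label{cor:CM}
The arithmetically Cohen-Macaulay locus in $\Hi$ is the union of the open subschemes $g\U_N$, for $N$ admissible and $g\in\GL_{n+1}(\kk)$. In particular, it is open.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:noether} and Theorem~\ref{th:free} over the residue field of each point.
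\end{proof}

\begin{example}\label{ex:points}
The hypothesis $d\geq2$, which was used only in the descending induction, cannot be dropped. The points $(1:0:0)$, $(0:1:0)$, $(1:1:\lambda)$ of $\mathbb P^2$ form a flat family. For $\lambda=0$ they are the complete intersection of a line and a cubic. For $\lambda\neq0$ their Artinian reduction has Hilbert function $(1,2)$, so it is not Gorenstein.
\end{example}

\section{Equations by multiplication matrices}
\label{sec:eq}

Fix an admissible $N$. For an $N$-free ideal $I\subset R_A$, let $Y_j$ be the $e\times e$ matrix of the multiplication by $y_j$ on $R_A/I$ in the $P_A$-basis $N$. These matrices have the following properties.
\begin{itemize}
\item[(a)] The entry of $Y_j$ in row $m'$ and column $m$ is a form in $P_A$ of degree $\deg m+1-\deg m'$, and is zero if this number is negative.
\item[(b)] If $y_jm\in N$, then column $m$ of $Y_j$ is the unit vector indexed by $y_jm$.
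\item[(c)] $Y_iY_j=Y_jY_i$ for all $i,j$.
\end{itemize}
Take the generic matrices satisfying (a) and (b), and let $C$ be the set of their indeterminate coefficients. Let $\mathfrak a\subset\kk[C]$ be the ideal generated by the $\xx$-coefficients of the entries of their commutators. These generators have degree at most two.

\begin{proposition}\label{prop:equations}
The map $I\mapsto(Y_1,\dots,Y_c)$ is an isomorphism from $\U_N$ to $\Spec(\kk[C]/\mathfrak a)$.
\end{proposition}

\begin{proof}
If $I\subset R_A$ is $N$-free, then $x_0$ is a non-zero divisor on $R_A/I$, which is $A$-free with Hilbert polynomial $p(z)$. Hence $I\in\Hi(A)$, and by Theorem~\ref{th:free} the set $\U_N(A)$ consists of all the $N$-free ideals.

Matrices satisfying (a), (b) and (c) make $F_A$ a graded $R_A$-module, in which $m\cdot1=m$ for all $m\in N$, by (b) and induction on $\deg m$. So the map $R_A\to F_A$, $f\mapsto f\cdot1$, restricts to the identity on $F_A$, and its kernel is an $N$-free ideal. This construction is inverse to $I\mapsto(Y_1,\dots,Y_c)$, and both commute with base change.
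\end{proof}

Let $M_j$ be the matrix obtained from $Y_j$ by setting $\xx=0$. Each of its entries is $0$, $1$ or a variable of $C$, hence a regular function on $\U_N$. At a point $I\subset R_k$ of $\U_N$, the matrix $M_j$ represents the multiplication by $y_j$ on the \emph{Artinian reduction}
\[
\overline B:=R_k/(I+(\xx)),
\]
in its $k$-basis $N$.

\begin{remark}\label{rem:marked}
Let $J\subset R$ be generated by the terms in $y_1,\dots,y_c$ outside $N$. The ideals of this form are the Cohen-Macaulay quasi-stable ideals with Hilbert polynomial $p(z)$. The terms outside $J$ form an $A$-basis of $F_A$, so the $N$-free ideals are the $A$-points of the marked scheme $\mathbf{Mf}_J$, as described in \cite[Remark~2.1]{BCOS}. Thus $\U_N=\mathbf{Mf}_J$, and Corollary~\ref{cor:CM} gives the very cover of \cite[Corollary~3.4]{BCOS}.
\end{remark}

\section{Gorenstein conditions by multiplication matrices}
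\label{sec:Gore}

Recall that a Cohen-Macaulay standard graded algebra is Gorenstein exactly when the socle of an Artinian reduction has dimension one (see \cite[Chapter~21]{Ei}). Let $\Sigma_N$ be the $ce\times e$ matrix obtained by stacking $M_1,\dots,M_c$.

\begin{theorem}\label{th:Gore}
A point of $\U_N$ is arithmetically Gorenstein if and only if $\rk\Sigma_N\geq e-1$ at that point.
\end{theorem}

\begin{proof}
The socle of $\overline B$ is the common kernel of the $M_j$. Its dimension is $e-\rk\Sigma_N$, and it is never zero.
\end{proof}

\begin{corollary}\label{cor:Gore}
The arithmetically Gorenstein locus in $\Hi$ is open.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:CM} and Theorem~\ref{th:Gore}, it is the union of the translates of the open subsets of the $\U_N$ on which some minor of order $e-1$ of $\Sigma_N$ is non-zero.
\end{proof}

\begin{example}
Let $n=3$, $p(z)=4z$ and $N=\{1,y_1,y_2,y_1y_2\}$. In $\overline B$ we have $y_1^2=a\,y_1y_2$ and $y_2^2=b\,y_1y_2$, where $a,b$ are two of the coordinates $C$. Then
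\[
\rk\Sigma_N=1+\rk\begin{pmatrix}a&1\\1&b\end{pmatrix},
\]
so the arithmetically Gorenstein locus in $\U_N$ is $\{ab\neq1\}$. This agrees with \cite[Example~5.6]{BCOS}.
\end{example}

\section{Complete intersection conditions by multiplication matrices}
\label{sec:CI}

The same matrices count the generators of the ideal. Let $\Gamma_N$ be the $ce\times\binom c2e$ block matrix whose block column $(i,j)$, for $i<j$, has $-M_j$ in block row $i$, has $M_i$ in block row $j$, and is zero elsewhere.

\begin{theorem}\label{th:CI}
At a point $I\subset R_k$ of $\U_N$, the minimal number of generators of $I$ is
\[
\mu(I)=ce-(e-1)-\rk\Gamma_N .
\]
Hence $I$ is a complete intersection if and only if $\rk\Gamma_N\geq(c-1)(e-1)$.
\end{theorem}

\begin{proof}
The sequence $\xx$ is regular on $R_k$ and on $R_k/I$. So a minimal free resolution of $R_k/I$ reduces, modulo $\xx$, to one of $\overline B$ over $S:=k[y_1,\dots,y_c]$, and $\mu(I)=\dim_k\Tor_1^S(\overline B,k)$. Resolving $k$ by the Koszul complex, we see that this is the dimension of the homology of
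\[
\overline B^{\binom c2}\xrightarrow{\ \Gamma_N\ }\overline B^{\,c}\xrightarrow{\ (M_1\,\cdots\,M_c)\ }\overline B .
\]
The image of the second map is the maximal ideal of $\overline B$, of dimension $e-1$, which gives the formula. Finally, $\mu(I)\geq c$ by Krull's height theorem, so $I$ is a complete intersection exactly when $\mu(I)\leq c$.
\end{proof}

\begin{corollary}\label{cor:CI}
The strict complete intersection locus in $\Hi$ is open.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:CM} and Theorem~\ref{th:CI}, it is the union of the translates of the open subsets of the $\U_N$ on which some minor of order $(c-1)(e-1)$ of $\Gamma_N$ is non-zero. Here, as in Corollary~\ref{cor:Gore}, a minor of order zero equals $1$.
\end{proof}

\begin{remark}\label{rem:global}
The three loci also have a finite global description, valid over every field. The entry of $M_j$ in row $m'$ and column $m$ vanishes unless $\deg m'=\deg m+1$. In that case, multiply the expression of $y_jm$ in the basis $N$ by $x_0^s$, where $s:=r-\deg m'$. Cramer's rule shows that the entry is $\Delta_{E'}/\Delta_N$, where $E'$ is the list $E(N)$ with $x_0^sm'$ replaced by $x_0^sy_jm$.

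Therefore $I$ lies in a given locus if and only if one of finitely many explicit forms in the Pl\"ucker coordinates is non-zero at $g^{-1}(I)$ for some $g\in\GL_{n+1}(\overline\kk)$. These forms are the $\Delta_N$, or their products with the above minors after clearing denominators. The Pl\"ucker coordinates of $g^{-1}(I)$ are linear in those of $I$ and polynomial in the entries of $g$, with integer coefficients. Expanding in the entries of $g$ and taking coefficients, we obtain finitely many forms over $\mathbb Z$ whose common zeros in $\Hi$ are the complement of the locus. In the Cohen-Macaulay case these forms are linear, as happens for the loci of bounded regularity in \cite{BBR}.
\end{remark}

\end{document}
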